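# Multiscale jump filters and realized volatility under clustered jumps

Claude

*Autonomous unpublished manuscript*

*Summary.* We determine when integrated volatility can be estimated efficiently if jumps arrive in bursts of unknown positions and lengths, with no restriction on the jumps inside a burst. A burst covering $\ell$ of the $n$ increments costs about $\sqrt\ell/n$ rather than $\ell/n$, until it is long enough to hide a movement of the volatility. We construct a jump filter, computed by one linear program, that satisfies a pathwise oracle inequality for every jump process. For $H$-Hölder volatility with $H<1/2$, it is efficient exactly when some estimator is. For a diffusion-type volatility it tolerates up to $n^{3/4-\epsilon}$ contaminated increments, where conditions that count jumps stop at $n^{1/2}$.

## 1 Introduction

On a filtered probability space, consider the real-valued process
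$$X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dw_s+J_t\qquad(t\in[0,1]),\tag{1.1}$$
where $w$ is a Wiener process, $b$ and $\sigma$ are progressively measurable, and $J$ is the jump part. Write $c=\sigma^2$, $\widetilde X=X-J$, $t_j=j/n$ and $\Delta_jX=X_{t_j}-X_{t_{j-1}}$. The target is $\Theta=\int_0^1c_t\,dt$ and the data are $(X_{t_j})_{j=0}^n$. If $J$ could be removed, one would use
$$\widetilde V_n=\sum_{j=1}^n(\Delta_j\widetilde X)^2 .$$
The basic question about jump filters is for which $J$ the limit law of $\sqrt n(\widetilde V_n-\Theta)$ can still be attained.

The standard tools are multipower variation [2], nearest neighbor truncation [1] and thresholding [15, 17]. Thresholding is efficient when the jump activity index is below one [11]. Inatsugu and Yoshida [10] select increments by a global order statistic. They prove efficiency when $O(n^\xi)$ increments are contaminated, for $\xi<1/2$, and they study Neyman–Scott clusters by simulation. Above activity one, Jacod and Reiß [12] showed that the rate $n^{-1/2}$ is unattainable in general, and Liu [14] strengthened their bound. Jacod and Todorov [13] and Boniece et al. [3] pass this barrier by assuming locally stable jumps.

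These results restrict the number, the sizes or the law of the jumps. In this paper we use their arrangement in time. Suppose that $c$ is $H$-Hölder and that the jumps lie in separated bursts covering $\ell_1,\dots,\ell_K$ increments. Put
$$\delta_n=\sum_{i=1}^K\left\{\frac{\sqrt{\ell_i\log n}+\log n}{n}+\Big(\frac{\ell_i}{n}\Big)^{1+H}\right\}.$$
We construct an estimator that does not know the bursts and has error $O(n^{-1/2}+\delta_n)$. For $H<1/2$, we prove that
$$\text{efficient estimation is possible if and only if }\ \delta_n=o(n^{-1/2}).$$
The range $H<1/2$ contains the paths of both diffusive and rough volatility. In this range $n^{-1/2}+\delta_n$ is also the exact minimax rate, logarithms included, as long as $\delta_n\le n^{-H-\eta}$ for some $\eta>0$. Clustering, which damages estimators built on adjacent increments, therefore makes the statistical problem easier by a power of $n$. We also treat volatility jumps and bursts that are not separated.

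Section 2 defines the filter and Section 3 proves the filtering lemmas. Section 4 gives the oracle inequality and the rate of convergence. Section 5 contains the limit theorem and examples. Section 6 proves optimality, and Section 7 discusses constant volatility.

Several ideas come from elsewhere. Qiao and Valiant [16] found that corruption of whole batches of size $\ell$ is less harmful by a factor $\sqrt\ell$. Their batches are known and their target does not vary in time. Multiscale constraints on noise follow Davies and Kovac [6], and the $\ell^1$ argument is modeled on Candès and Tao [4]. Our lower bound reproduces jumps exactly by a small feedback in the volatility, using the construction of Gyöngy [9] and Dupire [7]. Liu [14] uses the opposite mechanism, in which jumps reacting to the price reproduce Brownian variance.

## 2 Realized volatility with a multiscale jump filter

Let $n\ge3$ and $I_n=\{1,\dots,n\}$. For $x\in\mathbb R^n$ and $I\subset I_n$, write $x(I)=\sum_{j\in I}x_j$, and let $|I|$ be the cardinality of $I$.

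Build a binary tree with root $I_n$ by splitting each interval of $m\ge2$ indices into its first $\lceil m/2\rceil$ and last $\lfloor m/2\rfloor$ elements. The resulting $2n-1$ intervals are called *nodes*. Any two nodes are nested or disjoint.

Fix $H\in(0,1]$, $A\ge2$ and $v\in\{0,1\}$. The choice $v=1$ permits jumps in the volatility. Put
$$g(\ell)=\sqrt{\ell\log n}+\log n,\qquad \tau(\ell)=20A\,g(\ell).$$
The function $g$ is increasing and $g(\ell)/\ell$ is decreasing, so $g$ is subadditive. Define
$$\mathcal N=\{u\in\mathbb R^n:\ |u(I)|\le\tau(|I|)\text{ for every node }I\}.$$
Let $\mathcal S$ be the set of $s\in[0,A]^n$ that can be written as $s'+s''$ with
$$|s_i'-s_j'|\le A|t_i-t_j|^H\quad(i,j\in I_n),\qquad \sum_{j<n}|s''_{j+1}-s''_j|\le vA .$$

With $y_j=n(\Delta_jX)^2$, let $(\hat s,\hat u)$ be the lexicographically smallest solution of the linear program
$$\text{minimize }\ \sum_{j=1}^n|y_j-s_j-u_j|\quad\text{over }(s,u)\in\mathcal S\times\mathcal N.\tag{2.1}$$
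The **filtered realized volatility** is
$$\mathbf F_n=\frac1n\sum_{j=1}^n(\hat s_j+\hat u_j).$$
The filter changes the squared increments as little as possible so that they look like volatility plus noise on every scale. It uses no local window and no cut-off ratio. We work under the following condition.

**[C]** Almost surely, $b^2\le A$, $c\le A$, and $c=c'+c''$, where $|c_t'-c_s'|\le A|t-s|^H$ and the total variation of $c''$ is at most $vA$.

The symbol $C$ denotes constants that do not depend on $n$ or on the bursts.

## 3 Multiscale filtering lemmas

### 3.1 Deterministic lemmas

**Lemma 3.1.** *Let $u\in\mathcal N$, let $I$ be a node, and let $|z|\le\tau(|I|)$. There is $u'\in\mathbb R^I$ that satisfies the constraints of $\mathcal N$ at all nodes contained in $I$, with $u'(I)=z$ and $\sum_{j\in I}|u_j'-u_j|=|z-u(I)|$.*

*Proof.* The claim is clear if $|I|=1$. Otherwise let $I_1,I_2$ be the children of $I$, and assume by symmetry that $z\ge u(I)$. Subadditivity gives $u(I_1)+u(I_2)\le z\le\tau(|I_1|)+\tau(|I_2|)$. Hence $z=z_1+z_2$ with $u(I_i)\le z_i\le\tau(|I_i|)$. Apply induction to $(I_1,z_1)$ and $(I_2,z_2)$. ∎

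A *cover* is a pair $(\mathcal I,\mathcal Q)$ of possibly empty families, each consisting of disjoint nodes, with two properties:

- Every $I\in\mathcal I$ is contained in some $Q\in\mathcal Q$.
- With $G=\bigcup_{I\in\mathcal I}I$, we have $|Q\cap G|\le|Q|/3$ for every $Q\in\mathcal Q$.

The data on $G$ will be arbitrary. Each $Q$ supplies neighboring data from which the volatility on $Q\cap G$ can be inferred. Write $\operatorname{osc}_Qs=\max_Qs-\min_Qs$.

**Lemma 3.2.** *Let $y\in\mathbb R^n$ be arbitrary and let $(\hat s,\hat u)$ solve (2.1). Let $f^0=s^0+u^0$ with $(s^0,u^0)\in\mathcal S\times\mathcal N$. For any cover, put*
$$R=\sum_{j\notin G}|y_j-f_j^0|,\qquad S=\sum_{I\in\mathcal I}\tau(|I|),\qquad O=\sup_{s\in\mathcal S}\sum_{Q\in\mathcal Q}|Q\cap G|\operatorname{osc}_Qs .$$
*Then $|(\hat s+\hat u-f^0)(I_n)|\le6R+24S+8O$.*

*Proof.* Let $\hat f=\hat s+\hat u$, $h=\hat s-s^0$ and $e=\hat u-u^0$. Then $|e(I)|\le2\tau(|I|)$ for every node $I$. Put
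$$E_1=\sum_{j\notin G}|h_j+e_j|,\qquad E_2=\sum_{j\in G}|h_j|.$$

(I) Define $u'=u^0$ outside $G$. On each $I\in\mathcal I$, obtain $u'$ from $\hat u$ by Lemma 3.1 with $z=u^0(I)$. A node that is not contained in a member of $\mathcal I$ is a disjoint union of such members and of points outside $G$. On such a node $u'$ and $u^0$ have the same sum. Hence $u'\in\mathcal N$, and $\sum_G|u_j'-\hat u_j|\le2S$.

Comparing $(\hat s,\hat u)$ with $(s^0,u')$ in (2.1) gives
$$E_1-R+\sum_G|y_j-\hat f_j|\ \le\ \sum_{I_n}|y_j-\hat f_j|\ \le\ R+\sum_G|y_j-\hat f_j|+E_2+2S.$$
Thus
$$E_1\le2R+E_2+2S.\tag{3.1}$$

(II) Fix $Q\in\mathcal Q$. Let $E_{1,Q}$, $E_{2,Q}$ and $S_Q$ be the parts of $E_1$, $E_2$ and $S$ that come from $Q$. From
$$h(Q\setminus G)=(h+e)(Q\setminus G)-e(Q)+\sum_{I\in\mathcal I,\,I\subset Q}e(I)$$
we get $|h(Q\setminus G)|\le E_{1,Q}+2\tau(|Q|)+2S_Q$. Every value of $h$ on $Q$ is within $\operatorname{osc}_Qh$ of the mean of $h$ over $Q\setminus G$. Therefore
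$$E_{2,Q}\le\frac{|Q\cap G|}{|Q\setminus G|}\big(E_{1,Q}+2\tau(|Q|)+2S_Q\big)+|Q\cap G|\operatorname{osc}_Qh .$$
The fraction is at most $1/2$, and also at most $\frac32|Q\cap G|/|Q|$. Since $\tau(\ell)/\ell$ decreases, $|Q\cap G|\,\tau(|Q|)/|Q|\le S_Q$. Summing over $Q$ yields
$$E_2\le\tfrac12E_1+4S+2O.\tag{3.2}$$

(III) By (3.1) and (3.2), $E_1\le4R+12S+4O$ and $E_2\le2R+10S+4O$. Finally, $|(h+e)(I_n)|\le E_1+E_2+2S$. ∎

### 3.2 The continuous part

From now on,
$$f_j^0=n(\Delta_j\widetilde X)^2,\qquad s_j^0=n\int_{t_{j-1}}^{t_j}c_t\,dt,\qquad u^0=f^0-s^0,\qquad\Omega_n=\{u^0\in\mathcal N\}.$$
Under [C] we have $s^0\in\mathcal S$.

**Lemma 3.3.** *If $b^2\le A$ and $c\le A$, then $P[\Omega_n^c]\le4/n$ and $\|\widetilde V_n-\Theta\|_2\le6An^{-1/2}$.*

*Proof.* Write $\sqrt n\Delta_j\widetilde X=M_j+B_j$, where $M_j$ is the martingale part and $|B_j|\le\sqrt{A/n}$. Then $u^0_j=Z_j+2M_jB_j+B_j^2$, and the $Z_j=M_j^2-s_j^0$ are martingale differences.

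Itô's formula and induction give $E[M_j^{2q}|\mathcal F_{t_{j-1}}]\le(2q-1)!!\,A^q$. Since $|Z_j|^q\le M_j^{2q}+A^q$, we obtain $E[|Z_j|^q|\mathcal F_{t_{j-1}}]\le q!(2A)^q$ for $q\ge2$. Hence
$$E[e^{\lambda Z_j}|\mathcal F_{t_{j-1}}]\le e^{8A^2\lambda^2}\qquad(|\lambda|\le1/(4A)).$$
For a node $I$ of size $\ell$, take $\lambda=(4A)^{-1}(1\wedge\sqrt{\log n/\ell})$. Then $8A^2\lambda\ell+2\lambda^{-1}\log n\le10Ag(\ell)$, so $P[|Z(I)|>10Ag(\ell)]\le2n^{-2}$.

Outside an event of probability $4/n$, the bound $|Z(I)|\le10Ag(|I|)$ thus holds at all nodes. In particular $M_j^2\le21A\log n$ for all $j$. The drift terms then contribute at most $\ell(2A\sqrt{21\log n/n}+A/n)\le10Ag(\ell)$ to a node of size $\ell$. This proves the first claim.

The second follows from $\widetilde V_n-\Theta=u^0(I_n)/n$, orthogonality of the $Z_j$, $EZ_j^2\le8A^2$ and $\|2M_jB_j+B_j^2\|_2\le3An^{-1/2}$. ∎

## 4 Rate of convergence

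### 4.1 An oracle inequality

Define the *cost* of a path of $J$ as the following minimum over all covers:
$$\mathcal C_n(J)=\frac1n\min\Bigg\{\sum_{I\in\mathcal I}g(|I|)+\sum_{Q\in\mathcal Q}|Q\cap G|\Big(\frac{|Q|}n\Big)^H+v\max_{Q\in\mathcal Q}|Q\cap G|+\log n\sum_{j\notin G}\big(\sqrt n|\Delta_jJ|\wedge1\big)\Bigg\}.$$

**Theorem 4.1.** *Suppose that [C] holds. On $\Omega_n$, simultaneously for all processes $J$, adapted or not,*
$$|\mathbf F_n-\widetilde V_n|\le480A\,\mathcal C_n(J).$$

*Proof.* Every feasible point of (2.1) has $s_j+u_j\le A+\tau(1)$. Replacing $y_j$ by $\bar y_j=y_j\wedge(A+\tau(1))$ therefore changes the objective only by a constant. We apply Lemma 3.2 to $\bar y$.

On $\Omega_n$ we have $0\le f_j^0\le A+\tau(1)\le41A\log n$. With $x_j=\sqrt n|\Delta_jJ|$, this gives
$$|\bar y_j-f_j^0|\le\min\Big\{41A\log n,\ 2\sqrt{f_j^0}\,x_j+x_j^2\Big\}\le41A\log n\,(x_j\wedge1).$$
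Since the sets $Q$ are disjoint intervals,
$$O\le A\sum_Q|Q\cap G|(|Q|/n)^H+vA\max_Q|Q\cap G|.$$
Insert these bounds in Lemma 3.2 and minimize over covers. ∎

### 4.2 Bursts of jumps

Let $\boldsymbol\ell=(\ell_1,\dots,\ell_K)$ be positive integers, which may depend on $n$, with $k=\sum_i\ell_i\le n/50$. We say that $J$ is *of type* $\boldsymbol\ell$ if there are intervals $U_i\subset I_n$, possibly random or empty, such that $|U_i|\le\ell_i$ and $\Delta_jJ=0$ for $j\notin\bigcup_iU_i$. These intervals are the *bursts*. They are *separated* if any two nonempty ones satisfy
$$\operatorname{dist}(U_i,U_{i'})\ge24(|U_i|+|U_{i'}|).$$
Put
$$\delta_n=\frac1n\sum_ig(\ell_i)+\rho_n,\qquad\rho_n=\sum_i\Big(\frac{\ell_i}n\Big)^{1+H}+v\max_i\frac{\ell_i}n,$$
$$\delta_n^*=\frac1n\sum_ig(\ell_i)+\rho_n^*,\qquad\rho_n^*=\Big(\frac kn\Big)^{1+H}+v\,\frac kn .$$
For $v=0$, this $\delta_n$ is the quantity in the introduction.

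**Lemma 4.2.** *Let $J=J'+J''$, where $J'$ is of type $\boldsymbol\ell$ with separated bursts. Then*
$$\mathcal C_n(J)\le C\delta_n+\frac{\log n}n\sum_{j=1}^n\big(\sqrt n|\Delta_jJ''|\wedge1\big).$$
*Without separation, the same holds with $\delta_n^*$. The constant is absolute.*

*Proof.* For $1\le m\le n$, let $d(m)$ be the largest $d$ with $\lfloor n/2^d\rfloor\ge m$. The nodes at depth $d(m)$ partition $I_n$, and each has between $m$ and $2m$ elements.

For each nonempty burst $U$, put into $\mathcal I$ the nodes at depth $d(|U|)$ that meet $U$. There are at most two, with at most $4|U|$ elements in total. Put into $\mathcal Q$ the nodes at depth $d(12|U|)$ that meet $U$. By separation, the members of $\mathcal Q$ that come from different bursts are disjoint. We obtain a cover with $|Q\cap G|\le4|U|$ and $|Q|\le24|U|$, and the first claim follows.

Without separation, keep only the maximal members of $\mathcal I$, and let $\mathcal Q$ consist of all nodes at depth $d(12k)$. Then $|G|\le4k$ and $12k\le|Q|\le24k$, which gives the second claim. ∎

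**Theorem 4.3.** *Suppose that [C] holds and that $J$ is of type $\boldsymbol\ell$ with separated bursts. Then*
$$\|\mathbf F_n-\Theta\|_2\le CA\,(n^{-1/2}+\delta_n).$$
*Without separation, the same holds with $\delta_n^*$.*

*Proof.* Combine Theorem 4.1 with Lemmas 3.3 and 4.2. On $\Omega_n^c$, use $|\mathbf F_n|\le A+\tau(n)/n\le41A$. ∎

## 5 Asymptotic mixed normality

In this section $b$ and $\sigma$ are càdlàg and do not depend on $n$, while $J$ may depend on $n$. Let $\Gamma=2\int_0^1c_t^2dt$, and let $\zeta$ be a standard normal variable independent of $\mathcal F$. No bound on the coefficients needs to be known.

**Theorem 5.1.** *Suppose that almost every path of $c$ is $H$-Hölder or, if $v=1$, is the sum of an $H$-Hölder function and a function of finite variation. Use the filter with $A=A_n\to\infty$. If $A_n\sqrt n\,\mathcal C_n(J)\to0$ in probability, then*
$$\sqrt n(\mathbf F_n-\Theta)\to\Gamma^{1/2}\zeta\qquad\mathcal F\text{-stably in law}.$$

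*Proof.* With probability tending to one, the paths satisfy the bounds of [C] with $A=A_n$. Lemma 3.3, applied to $b$ and $\sigma$ truncated at $\pm\sqrt{A_n}$, gives $P[\Omega_n]\to1$. The proof of Theorem 4.1 is pathwise, so $\sqrt n(\mathbf F_n-\widetilde V_n)\to0$ in probability. Finally, $\sqrt n(\widetilde V_n-\Theta)\to\Gamma^{1/2}\zeta$ stably whenever $\int_0^1(b_t^2+c_t^2)dt<\infty$ a.s. [11, Theorem 5.4.2]. ∎

In the following examples, take $A_n=2\vee\log\log n$.

**(a) Ordinary jumps.** If $J''$ is the sum of its jumps and $\sum_t|\Delta J''_t|^r<\infty$ for some $r\in(0,1)$, then $\sum_j(\sqrt n|\Delta_jJ''|\wedge1)\le n^{r/2}\sum_t|\Delta J''_t|^r$. If $J''$ affects $O_P(n^\xi)$ increments with $\xi<1/2$, the same sum is $O_P(n^\xi)$. By Lemma 4.2, either kind of process may be added in the examples below.

**(b) Equal bursts.** Take $K\asymp n^{\alpha_1}$ separated bursts of length $\ell\asymp n^{\alpha_2}$. Theorem 5.1 applies if
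$$2\alpha_1+\alpha_2<1,\qquad\alpha_1+(1+H)\alpha_2<\tfrac12+H,\qquad v\alpha_2<\tfrac12.\tag{5.1}$$
For $H\le1/2$, the exponent $\alpha_1+\alpha_2$ of the number of contaminated increments can approach
$$\frac12+\frac H{1+2H}.$$
If $c$ is an Itô semimartingale with locally bounded coefficients and jumps of finite variation, we may use $v=1$ and any $H<1/2$. Every exponent below $3/4$ is then admissible. This gain needs regularity of $c$, which the limit theorem of [10] does not assume.

**(c) Neyman–Scott clusters.** Take $K\asymp n^{\alpha_1}$ independent uniform centers. Give each center at most polynomially many jumps of arbitrary sizes, at exponentially distributed distances with mean $n^{\alpha_2-1}$. With probability tending to one, each cluster covers $O(n^{\alpha_2}\log n)$ increments. Separation fails with probability $O(n^{2\alpha_1+\alpha_2-1}\log n)+o(1)$. Hence (5.1) is again sufficient.

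**(d) A fixed process of arbitrary activity.** Let $v=0$ and $\theta=1/(1+H)$. Suppose that $\Delta_jJ=0$ whenever $[t_{j-1},t_j]$ misses a compact set $E$, which may be random and is unknown. Assume that the upper intermediate dimension $\overline{\dim}_\theta E$ of Falconer et al. [8] is below $1/2$.

By the definition of this dimension, there is $s<1/2$ such that, for large $n$, the set $E$ is covered by intervals of lengths $d_i\in[n^{-1},n^{-\theta}]$ with $\sum_id_i^s\le1$. These give bursts with $\ell_i\le3nd_i$, and so
$$\delta_n^*\le C\log n\,\big(n^{-1/2-\theta(1/2-s)}+n^{-(1-s)}\big).$$
Thus $\mathbf F_n$ is efficient whatever the jump sizes.

For example, aftershocks at the times $t_*+i^{-p}$, $i\in\mathbb N$, have dimension $\theta/(p+\theta)$ [8, Proposition 3.1]. They are harmless if $p>1/(1+H)$, although for $p<1$ they affect about $n^{1/(1+p)}\gg\sqrt n$ increments.

**Remark 5.2.** Deleting or shrinking increments cannot achieve this. Let $\widetilde X=w$, and let $J$ cancel $k\gg\sqrt n$ prescribed increments. Any estimator $\sum_j\omega_j(\Delta_jX)^2$ with data-dependent weights $\omega_j\le1+o(n^{-1/2})$ is then at most $1-k/n+O_P(n^{-1/2})$. This includes the threshold estimator and the moving-threshold estimators of [10].

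## 6 Optimality of the filter

Fix $H$, $A$ and $v$. Let $\mathcal M_n$ be the class of models (1.1) that satisfy [C] and in which $J$ is adapted and of type $\boldsymbol\ell$ with separated bursts. Put
$$\mathcal R_n=\inf_{T_n}\sup_{\mathcal M_n}\|T_n-\Theta\|_2,$$
where the infimum is over all estimators. Define $\mathcal M_n^*$ and $\mathcal R_n^*$ in the same way without separation.

Call $(T_n)$ *efficient* if $\sqrt n(T_n-\Theta)\to N(0,2)$ in law along every sequence of models in the class with $b=0$ and $\int_0^1|c_t-1|dt\to0$ in probability. This asks for efficiency only near Brownian motion, which makes the necessity statement below stronger.

**Theorem 6.1.** *Let $H<1/2$.*

*(i) The following are equivalent:*

1. *$\sqrt n\,\delta_n\to0$.*
2. *$\sqrt n(\mathbf F_n-\widetilde V_n)\to0$ in probability, uniformly over $\mathcal M_n$.*
3. *An efficient sequence of estimators exists for $\mathcal M_n$.*

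*(ii) For every $\eta\in(0,\frac12-H)$ and all large $n$,*
$$C^{-1}\big(n^{-1/2}+\delta_n\wedge n^{-H-\eta}\big)\le\mathcal R_n\le C\big(n^{-1/2}+\delta_n\big).$$

*Both statements also hold for $\mathcal M_n^*$, $\mathcal R_n^*$ and $\delta_n^*$.*

A *matched pair with gap* $\beta_n$ consists of two sequences of models in the class, both with $b=0$, such that:

- in model 0, $c\equiv1$ and $J$ is a finite sum of jumps independent of $w$;
- in model 1, $J=0$ and $P[\Theta\ge1+\beta_n]\to1$;
- the total variation distance between the laws of the observations tends to zero.

The theorem will be proved with such pairs. Thus the obstruction is already present for exogenous jumps.

### 6.1 Hiding the volatility in a long burst

**Lemma 6.2.** *Let $H\in(0,1]$ and $0<\beta_n\le\rho_n/8$. Then $\mathcal M_n$ contains a matched pair with gap $\beta_n$ whose model 1 has $\int_0^1|c_t-1|dt=\beta_n$. The same holds for $\mathcal M_n^*$ and $\rho_n^*$.*

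*Proof.* Since $49k\le n$, we can place separated bursts of lengths $\ell_i$ at fixed positions. Let $\psi(t)$ be the $H$-th power of the distance from $t$ to the complement of the corresponding time intervals. It is $H$-Hölder with constant one, and $\int\psi\ge\frac14\sum_i(\ell_i/n)^{1+H}$. If $v=1$, we may instead take for $\psi$ the indicator of the longest of these intervals. One of the two choices gives $\int\psi\ge\rho_n/8$. Scale it down so that $\int\psi=\beta_n$.

In model 1, let $c=1+\psi$. In model 0, let $J$ make independent centered Gaussian jumps at the times $t_j$, with variances $\int_{t_{j-1}}^{t_j}\psi$. The observations have the same law. For $\mathcal M_n^*$, place the bursts next to each other and treat them as one interval of length $k$. ∎

### 6.2 Reproducing a short burst by feedback

Fix a smooth nondecreasing function $\chi$ on $[0,1]$ with $\chi=0$ on $[0,\frac12]$, $\chi(1)=1$ and $\chi'(1)=0$. Let $\phi_t$ be the $N(0,t)$ density. For $\pi\in[0,1)$ and $\mu>0$, put $r_t=\mu\chi(t)$ and
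$$p_t(x)=(1-\pi)\phi_t(x)+\frac\pi2\big(\phi_t(x-r_t)+\phi_t(x+r_t)\big),\qquad a(t,x)=\frac{\pi\dot r_t}{p_t(x)}\int_{-r_t}^{r_t}\phi_t(x+z)\,dz .$$
We set $a=0$ for $t\le1/2$. Note that $a(1,\cdot)=0$.

**Lemma 6.3.** *The equation $dY_t=\sqrt{1+a(t,Y_t)}\,dw_t$, $Y_0=0$, has a unique strong solution, and $Y_1$ has density $p_1$. Moreover, $0\le a\le C\mu^2e^{\mu^2}$. If $\pi\le1/2$, then*
$$a+|\partial_ta|+|\partial_xa|\le C\pi\mu^2(1+\mu^2)e^{3\mu|x|}.\tag{6.1}$$

*Proof.* Let $\pi>0$ and $t\ge1/2$. Then $a=\pi\dot r_tN/D$, where
$$N=\int_{-r_t}^{r_t}e^{-xz/t-z^2/(2t)}dz,\qquad D=1-\pi+\pi e^{-r_t^2/(2t)}\cosh(r_tx/t).$$
Since $N\le2r_t\cosh(r_tx/t)$, we get $a\le C\mu^2e^{\mu^2}$. We also have $|\partial_x^qN|\le(2\mu)^qN$ and $|\partial_x^qD|\le(2\mu)^qD$. Hence all $x$-derivatives of $a$ are bounded, which gives existence and uniqueness.

Estimate (6.1) follows from $D\ge1/2$, $N\le2\mu e^{2\mu|x|}$, $|\dot r_t|+|\ddot r_t|\le C\mu$ and
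$$|\partial_tN|\le C\mu(1+\mu^2+\mu|x|)e^{2\mu|x|},\qquad|\partial_tD|\le C(\mu^2+\mu|x|)D .$$

Direct differentiation gives
$$\partial_tp_t=\tfrac12\partial_x^2p_t+\tfrac12\pi\dot r_t\big(\phi_t'(x+r_t)-\phi_t'(x-r_t)\big)=\tfrac12\partial_x^2\big((1+a)p_t\big).$$
For $\varphi\in C_c^\infty$, the function $W(t,x)=E[\varphi(Y_1)|Y_t=x]$ is a classical solution of the backward equation, with bounded derivatives. Integration by parts shows that $\int W(t,x)p_t(x)dx$ is constant on $[\frac12,1]$. Since $Y_{1/2}$ has density $p_{1/2}$, it follows that $E\varphi(Y_1)=\int\varphi p_1$. ∎

Call $\ell_i$ *short* if $g(\ell_i)\ge\ell_in^{-H}$. Let $\Sigma_n$ be the sum of $g(\ell_i)$ over the short lengths. Every other length satisfies $g(\ell_i)/n\le(\ell_i/n)^{1+H}$, so
$$\delta_n\le\Sigma_n/n+2\rho_n,\qquad\delta_n^*\le\Sigma_n/n+2\rho_n^*.\tag{6.2}$$

**Lemma 6.4.** *Let $H+\eta<1/2$ with $\eta>0$. There is $\kappa>0$, depending only on $H$ and $\eta$, with the following property. If*
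$$n^{H+\eta}\le\gamma_n\le\Sigma_n\wedge n^{1-H-\eta},$$
*then, for large $n$, $\mathcal M_n$ contains a matched pair with gap $\kappa\gamma_n/(8n)$. In its model 1, $\sup_t|c_t-1|\to0$ in probability.*

*Proof.* Put $\epsilon=\eta/4$. The constant $\kappa\le\epsilon/2$ will be chosen small, and $n$ is large throughout.

(I) *Model 0.* Since $g(\ell)\le2\log n$ or $g(\ell)^2\le4\ell\log n$, every short length has $g(\ell_i)\le4n^H\log n$. We can therefore retain a family of short lengths with $\gamma_n/2\le\sum_ig(\ell_i)\le\gamma_n$. For these, let
$$\mu_i^2=\kappa g(\ell_i)/\ell_i,\qquad m_i=\lceil n^{H+\eta}\mu_i^2\rceil\ge\kappa n^\eta .$$
Considering $\ell_i\ge\log n$ and $\ell_i<\log n$ separately, we find
$$\mu_i^2\le2\kappa\log n,\qquad\ell_i(\mu_i^2\wedge\mu_i^4)\le2\kappa\log n.\tag{6.3}$$

Give burst $i$ a *region* consisting of $m_i$ consecutive *slots* of $\ell_i$ indices each, with $24\ell_i$ unused indices on either side. Its length is $(m_i+48)\ell_i\le n^{H+\eta}g(\ell_i)$. So the regions fit disjointly into $I_n$.

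Let $\widetilde X=w$, and proceed independently in each region. With probability $1/2$, make no jumps. Otherwise choose one slot uniformly, and add a jump $\pm\mu_i/\sqrt n$ at $t_j$ for every $j$ in it, with independent fair signs. This model belongs to $\mathcal M_n$.

Write $z_j=\sqrt n\Delta_jX$. For $j$ in a slot of region $i$, let $L_j$ be the product of $e^{-\mu_i^2/2}\cosh(\mu_iz_{j'})$ over the indices $j'<j$ in the same slot. By Bayes' formula, the conditional density of $z_j$ given $z_1,\dots,z_{j-1}$ is $p_1$ with parameters $(\pi_j,\mu_i)$. Here $\pi_j<1$ is the posterior probability that this slot was chosen. It depends only on earlier increments in the same region. Because the event of no jumps has prior mass $1/2$,
$$\pi_j\le L_j/m_i.\tag{6.4}$$
Outside the slots, put $\pi_j=0$.

(II) *A bound for $L_j$.* Let $z$ be standard normal, let $\varepsilon_1,\dots,\varepsilon_q$ be independent fair signs, and put $S_q=\sum_{l<l'}\varepsilon_l\varepsilon_{l'}$. This variable is centered and $|S_q|\le q^2/2$. Using Hoeffding's lemma,
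$$E\big[(e^{-\mu^2/2}\cosh\mu z)^q\big]=Ee^{\mu^2S_q}\le\exp\big(q^4(\mu^2\wedge\mu^4)\big).$$
In model 0, the variables that enter $L_j$ have density at most $1+L_j$ with respect to the standard Gaussian law. By (6.3), $EL_j^{q-1}\le2n^{2\kappa q^4}$. Choose $q$ with $(q-1)\epsilon\ge3$, and require $2\kappa q^4\le1$. Markov's inequality then gives
$$P\big[\max_jL_j>n^\epsilon\big]\le2/n.\tag{6.5}$$

(III) *Model 1.* Construct a continuous martingale $X$ one sampling interval at a time. Compute $\pi_j$ from its earlier increments by the same formula as in model 0. Let
$$Y^j_t=\sqrt n\,(X_{t_{j-1}+t/n}-X_{t_{j-1}})\qquad(t\in[0,1])$$
solve the equation of Lemma 6.3 with parameters $(\pi_j,\mu_i)$, driven by the rescaled increment process of $w$. The observations then have exactly the same law as in model 0. The volatility is
$$c_{t_{j-1}+t/n}=1+a(t,Y_t^j).$$
It is continuous and equals one at all sampling times.

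Each $Y^j$ is a time change of a Brownian motion $B^j$. Since $H<1/2$, the $H$-Hölder seminorm of $B^j$ on $[0,2]$ has a Gaussian tail by Fernique's theorem. With probability at least $1-1/n$, all these seminorms are therefore at most $C_H\sqrt{\log n}$. Let $\mathcal E_n$ be the intersection of this event with $\{\max_jL_j\le n^\epsilon\}$. By (6.5), $P[\mathcal E_n^c]\le3/n$.

Work on $\mathcal E_n$. By (6.4), $\pi_j\le1/2$ and $\pi_j\mu_i^2\le n^{-H-3\epsilon}$. Until $a(t,Y^j_t)$ reaches one, the clock of $Y^j$ runs at speed at most two. Up to that time, both $|Y^j|$ and its Hölder seminorm are at most $2C_H\sqrt{\log n}$.

Require $6C_H\sqrt{2\kappa}\le\epsilon$. Then (6.1) and (6.3) give
$$a+|\partial_ta|+|\partial_xa|\le Cn^{-H-2\epsilon}\log n\qquad(|x|\le2C_H\sqrt{\log n}).$$
Hence $a(t,Y^j_t)$ never reaches one, and its $H$-Hölder seminorm is at most $n^{-H-\epsilon}$. Returning to the original time scale and using $c_{t_j}=1$, we obtain on $\mathcal E_n$
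$$0\le c_t-1\le n^{-H-\epsilon},\qquad|c_t-c_s|\le2n^{-\epsilon}|t-s|^H\qquad(s,t\in[0,1]).\tag{6.6}$$

(IV) *The gap.* Let $\Xi_i$ be $n$ times the integral of $c-1$ over the time interval of region $i$. These variables are nonnegative. They are independent, because they depend on disjoint increments of $w$. By Itô's isometry and the equality of the laws of the observations,
$$E\Xi_i=\sum_{j\in\text{region }i}(Ez_j^2-1)=\tfrac12\ell_i\mu_i^2=\tfrac12\kappa g(\ell_i).$$

Put $\Xi_i'=\Xi_i\wedge n^{3\epsilon}g(\ell_i)$. By (6.6), $\Xi_i'=\Xi_i$ on $\mathcal E_n$. The uniform bound on $a$ in Lemma 6.3 gives
$$E\sum_i(\Xi_i-\Xi_i')\le Cn^{1+2\kappa}\log n\;P[\mathcal E_n^c]=o(\gamma_n).$$
Moreover,
$$\operatorname{Var}\sum_i\Xi_i'\le4n^{H+3\epsilon}\gamma_n\log n=o(\gamma_n^2).$$
Since $\sum_iE\Xi_i\ge\kappa\gamma_n/4$, Chebyshev's inequality shows that $n(\Theta-1)\ge\kappa\gamma_n/8$ with probability tending to one.

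(V) *Membership in the class.* Stop $c$ at the infimum of the times $t$ at which its $H$-Hölder seminorm on $[0,t]$ exceeds one, and redefine $X=\int\sqrt c\,dw$. The stopped volatility has seminorm at most one and takes values in $[1,2]$, so [C] holds. By (6.6), nothing has changed on $\mathcal E_n$. The laws of the observations in the two models now differ by at most $3/n$ in total variation. ∎

### 6.3 Proof of Theorem 6.1

(i) Statement 1 implies statement 2 by Theorem 4.1 and Lemmas 3.3 and 4.2.

Suppose that statement 2 holds, and take models with $b=0$ and $\int|c_t-1|dt\to0$. We may assume $\sigma\ge0$. The variables $Z_j-(n(\Delta_jw)^2-1)$ are martingale differences. By the Cauchy–Schwarz and Burkholder inequalities, the average of their second moments is at most $C(E\int(\sigma_t-1)^4dt)^{1/2}$, which tends to zero. Thus $\sqrt n(\widetilde V_n-\Theta)\to N(0,2)$, and $\mathbf F_n$ is efficient.

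Suppose that statement 1 fails. By (6.2), along a subsequence either $\rho_n$ or $\Sigma_n/n$ is bounded below by a multiple of $n^{-1/2}$. Lemma 6.2 or Lemma 6.4 then gives a matched pair with gap $\beta_n=\lambda n^{-1/2}$ for some $\lambda>0$, and $\int|c_t-1|dt\to0$ in probability. An efficient estimator would satisfy
$$\liminf P_0[T_n\le1+\beta_n/2]>\tfrac12>\limsup P_1[T_n\le1+\beta_n/2].$$
This is impossible, because the total variation distance tends to zero.

(ii) The upper bound is Theorem 4.3. For the lower bound, consider two models whose values of $\Theta$ are separated by $\beta_n$ with probability tending to one, and whose total variation distance stays away from one. Testing between them shows that $\mathcal R_n\ge\beta_n/C$.

The constant volatilities $1$ and $1+n^{-1/2}$ have Kullback–Leibler divergence at most $1/4$, so $\mathcal R_n\ge n^{-1/2}/C$. Lemma 6.2 gives $\mathcal R_n\ge\rho_n/C$. If $\Sigma_n\ge n^{H+\eta}$, Lemma 6.4 gives $\mathcal R_n\ge(\Sigma_n/n\wedge n^{-H-\eta})/C$. Otherwise $\Sigma_n/n\le n^{-1/2}$. Now use (6.2).

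Since $\mathcal M_n\subset\mathcal M_n^*$, the same arguments prove the starred statements. ∎

## 7 Constant volatility

The cost $\sqrt\ell/n$ per burst persists when the volatility is known to be constant. This gives the minimax rate up to logarithms for every $H$ and every level of contamination. We use the usual two-point argument for Huber's contamination model, as in [5], with endogenous jumps.

**Theorem 7.1.** *For every $H\in(0,1]$ and all large $n$,*
$$\frac{n^{-1/2}+\delta_n^*}{C(\log n)^2}\le\mathcal R_n^*\le C(n^{-1/2}+\delta_n^*).$$

*Proof.* Suppose that $K'$ of the lengths are at least $\ell$. Split $I_n$ into $m=\lceil n/\ell\rceil$ blocks of at most $\ell$ indices. Put $p=K'/(16m)$ and $\beta=p/\sqrt\ell$.

Let $P_0$ and $P_1$ be the laws of the increments in a block when $c\equiv1$ and $c\equiv1+\beta$, respectively. By Pinsker's inequality, their total variation distance is at most $p$. Hence $(1-p)(P_0\vee P_1)$ has mass at most one, and there are laws $Q_0,Q_1$ with
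$$(1-p)P_0+pQ_0=(1-p)P_1+pQ_1.$$

In model $i$, replace each block independently, with probability $p$, by a sample from $Q_i$. Adapted jumps at the sampling times carry out this replacement. Stop replacing after $K'$ blocks. Stopping has an effect with probability at most $1/16$, so the two laws of the observations are within $1/8$ of each other. Thus
$$\mathcal R_n^*\ge\beta/C\ge K'\sqrt\ell/(32Cn).$$

Group the lengths into $O(\log n)$ dyadic ranges and use $g(\ell)\le2\sqrt\ell\log n$. This gives $\mathcal R_n^*\ge\sum_ig(\ell_i)/(Cn\log^2n)$. The terms $n^{-1/2}$ and $\rho_n^*$ are bounded as in Section 6.3, and the upper bound is Theorem 4.3. ∎

**Remark 7.2.** The region (5.1) cannot be enlarged beyond its boundary, for any $H\in(0,1]$. Lemma 6.2 handles the last two inequalities.

For the first, suppose that $K\sqrt\ell\ge\sqrt n$ and $\ell=o(n)$. Repeat the construction above with $p=\lambda/\sqrt m$, where $\lambda\le1/2$. Suppress any replacement that would violate separation or exceed $K$ bursts. A suppression occurs with probability at most $49\lambda^2+o(1)$, so the two laws are within $98\lambda^2+o(1)$. Here $\beta\ge\lambda/\sqrt{2n}$. An efficient estimator would force their distance to be at least $P[|\zeta|\le\lambda/4]-o(1)$, which is impossible for small $\lambda$.

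## 8 Concluding remarks

The damage that jumps do to volatility estimation depends on how their times can be covered by intervals, and it can be much smaller than their number suggests. One filter attains the efficiency boundary for all configurations of burst lengths without knowing them. For $H<1/2$ we have found this boundary exactly.

Some questions remain open. We have not determined the exact logarithmic factors for $H\ge1/2$, or for contamination so heavy that $\delta_n$ is of order $n^{-H}$ or larger. In the heavy regime our bounds match up to logarithms only for the class without separation. The filter takes a valid exponent $H$ as input. The constant $20$ in its thresholds was chosen to keep the proofs short, and we have not studied its finite-sample calibration.
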